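\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\cat}{{}^\frown}

\begin{document}
\title[Directed limits of projective modules]{Directed Limits of Projective Modules without Inaccessible Cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}aroch and Trlifaj showed that if $\kappa$ is strongly compact, then the projective modules over any ring of size $<\kappa$ are closed under $<\kappa$-directed limits. We prove that this conclusion can hold at the first fixed point of the aleph function, which is the least possible value. It can also hold at a proper class of cardinals in a universe with no inaccessible cardinals. So accessibility of the category of projective modules over \emph{every} ring does not imply that inaccessible cardinals exist. The same results hold for all cotorsion pairs generated by countably presented modules. The main algebraic ingredient is a ZFC strengthening of the Benson--Goodearl--Neeman periodicity theorem: a module that is an $m$-th syzygy of a flat module for each finite $m$ is projective.
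\end{abstract}

\maketitle

\section{Introduction}\label{sec_Intro}

By the Govorov--Lazard Theorem, the directed limits of projective modules are exactly the flat modules. Projectivity is therefore usually lost in the limit, and one would like to know whether it survives when the index set is sufficiently directed. Call an uncountable cardinal $\kappa$ \textbf{projectively compact} if, for every ring $R$ of size $<\kappa$, every $<\kappa$-directed limit of projective $R$-modules is projective. By Kaplansky's decomposition theorem, this makes the category of projective $R$-modules accessible.

\begin{theorem}[\v{S}aroch--Trlifaj~\cite{ST}]\label{thm_ST}
Every strongly compact cardinal is projectively compact.
\end{theorem}

Cox~\cite{Cox} asked how much of Theorem \ref{thm_ST} can hold at small cardinals. From Martin's Maximum he obtained a version at $\aleph_2$, for countable hereditary rings, in which ``projective'' is weakened to ``projective in some $\sigma$-closed forcing extension''. Calderoni--Yanowitz~\cite{CY} recently proved further compactness theorems for projective modules, again at large cardinals.

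At accessible cardinals, the main known result concerns almost free objects. Let $\boldsymbol{\PT_\kappa}$ assert that for every $\theta<\kappa$, an indexed family of sets of size $\le\theta$ has a transversal (an injective choice function) whenever all its subfamilies of size $<\kappa$ do.

\begin{theorem}[Magidor--Shelah~\cite{MS}]\label{thm_MS}
Let $\kappa$ denote the least cardinal with $\kappa=\aleph_\kappa$.
\begin{enumerate}
\item For arbitrarily large regular $\lambda<\kappa$, there is a non-free abelian group of size $\lambda$ whose subgroups of size $<\lambda$ are all free.
\item Relative to infinitely many supercompact cardinals, it is consistent that $\kappa$ is a strong limit and ``$\kappa$-free implies free'' holds, both for abelian groups and for transversals (i.e., $\PT_\kappa$).
\end{enumerate}
\end{theorem}

Their method is based on a reflection principle $\Delta_\kappa$ (Definition \ref{def_Delta}). It applies to objects almost all of whose small subobjects are free. Over a hereditary ring, a highly directed limit of projective modules is such an object. Over a general ring one only knows that the inclusions of small submodules \emph{factor through} projective modules, so even singular compactness does not directly apply. We remove this obstacle.

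\begin{theorem}\label{thm_Main}
Suppose $\kappa$ is singular, and $\PT_\kappa$ or $\Delta_\kappa$ holds. Let $R$ be a ring of size $<\kappa$.
\begin{enumerate}
\item\label{item_MainProj} An $R$-module $M$ is projective provided that the inclusion of each submodule of size $<\kappa$ into $M$ factors through a projective module. In particular, $\kappa$ is projectively compact.
\item\label{item_MainC} If $|R|^{\aleph_0}<\kappa$ and $\mathcal C$ is a collection of countably presented modules with $R\in\mathcal C$, then the class of direct summands of $\mathcal C$-filtered modules is closed under $<\kappa$-directed limits.
\end{enumerate}
\end{theorem}

The classes in \eqref{item_MainC} are the left halves of the cotorsion pairs generated by countably presented modules. Each group in Theorem \ref{thm_MS}(1) is a $<\lambda$-directed union of free groups, so Theorems \ref{thm_MS} and \ref{thm_Main} determine how far down Theorem \ref{thm_ST} can be pushed:

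\begin{corollary}\label{cor_FixedPoint}
Relative to infinitely many supercompact cardinals, it is consistent that the first fixed point of the aleph function is projectively compact. No smaller cardinal is ever projectively compact.
\end{corollary}

This says nothing about rings above the first fixed point. To cover all rings, Theorem \ref{thm_ST} needs a proper class of strongly compact cardinals. One might expect a converse, since the accessibility of all powerful images of accessible functors is equivalent to a proper class of almost strongly compact cardinals (Boney--Unger~\cite{BU}). We show that there is none, by forcing a global version of the Magidor--Shelah principle. This does not use Theorem \ref{thm_MS}.

\begin{theorem}\label{thm_Global}
Relative to a supercompact limit of supercompact cardinals, it is consistent that there are no inaccessible cardinals and $\Delta_\kappa$ holds for a proper class of singular strong limit cardinals $\kappa$.

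In particular, in this model the projective modules over every ring form an accessible category, and the left half of every cotorsion pair generated by countably presented modules is closed under $<\kappa$-directed limits for some $\kappa$.
\end{theorem}

Large cardinals are needed for the consistency, because $\square_\mu$ yields a non-free group of size $\mu^+$ whose smaller subgroups are free (see \cite{EM}).

Theorem \ref{thm_Main} rests on a ZFC criterion for projectivity. A module $Y$ has \textbf{finite cotorsion dimension} if there is an $m$ such that $\Ext^{m+1}(L,Y)=0$ for all flat $L$.

\begin{theorem}\label{thm_Criterion}
For a module $K$ over any ring, the following are equivalent:
\begin{enumerate}
\item $K$ is projective.
\item For every $m\ge1$ there is an exact sequence
\[
0\to K\to P_{m-1}\to\dots\to P_0\to L\to 0
\]
with $L$ flat and each $P_i$ projective.
\item $\Ext^1(K,Y)=0$ for every $Y$ of finite cotorsion dimension.
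\end{enumerate}
\end{theorem}

The periodicity theorem of Benson--Goodearl~\cite{BG} and Neeman~\cite{Nee} is the case where the sequences in (2) are truncations of a single infinite sequence. Here they can be unrelated. This matters for Theorem \ref{thm_Main}, because each use of reflection gains only one syzygy.

Section \ref{sec_Prelims} contains preliminaries. Section \ref{sec_Models} uses elementary submodels to define a descending sequence of classes between the flat and the projective modules, and proves Theorem \ref{thm_Criterion}. Section \ref{sec_Compact} proves Theorem \ref{thm_Main}, with an application to the Filtration Games of \cite{Cox}. Section \ref{sec_Forcing}, which involves no algebra, proves Theorem \ref{thm_Global}. Section \ref{sec_Conclusion} poses some questions.

\section{Preliminaries}\label{sec_Prelims}

We follow Jech~\cite{Jech} for set theory and G\"obel--Trlifaj~\cite{GT} for algebra. Modules are left modules over a ring $R$ with unit. A partial order is \textbf{$\boldsymbol{<\kappa}$-directed} if each subset of size $<\kappa$ has an upper bound; here $\kappa$ may be singular.

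A module $M$ is \textbf{$\boldsymbol\kappa$-locally in} a class $\mathcal D$ if the inclusion of each submodule of size $<\kappa$ into $M$ factors through a member of $\mathcal D$. If $\kappa>|R|+\aleph_0$, such submodules are $<\kappa$-presented. So in that case every $<\kappa$-directed limit of members of $\mathcal D$ is $\kappa$-locally in $\mathcal D$.

\subsection{Filtrations and flat modules}

A module is \textbf{$\boldsymbol{\mathcal D}$-filtered} if it is the union of a continuous chain of submodules, starting with $0$, whose consecutive quotients are isomorphic to members of $\mathcal D$. A class is \textbf{closed under transfinite extensions} if it contains all modules filtered by it. We write $\mathcal D^\perp$ and ${}^\perp\mathcal D$ for the $\Ext^1$-orthogonal classes.

\begin{fact}[Eklof, Eklof--Trlifaj; see {\cite[Chapter 6]{GT}}]\label{fact_ET}
Every class of the form ${}^\perp\mathcal Y$ is closed under transfinite extensions. If $\mathcal D$ is a set of modules containing $R$, then ${}^\perp(\mathcal D^\perp)$ is the class of direct summands of $\mathcal D$-filtered modules.
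\end{fact}

\begin{fact}[see \cite{GT}, \cite{Lam}]\label{fact_Flat}\
\begin{enumerate}
\item Every flat module is filtered by flat modules of size $\le|R|+\aleph_0$.
\item Countably presented flat modules have projective dimension $\le1$.
\item If $P$ is projective and $P/Z$ is flat, then each finite subset of $Z$ is fixed pointwise by some homomorphism $P\to Z$.
\end{enumerate}
\end{fact}

We use two instances of Shelah's Singular Compactness Theorem.

\begin{fact}[\cite{Sh}; for (1) see {\cite[Chapter 7]{GT}}]\label{fact_SC}
Let $\lambda$ be singular and $\aleph_0\le\theta<\lambda$.
\begin{enumerate}
\item Let $|R|\le\theta$, let $\mathcal D$ be a collection of modules of size $\le\theta$, and let $|M|=\lambda$. If for each regular $\mu\in(\theta,\lambda)$ there is a club in $\wp_\mu(M)$ of $\mathcal D$-filtered submodules, then $M$ is $\mathcal D$-filtered.
\item A family of $\lambda$ sets of size $\le\theta$ has a transversal if all its subfamilies of size $<\lambda$ do.
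\end{enumerate}
\end{fact}

\subsection{Reflection}

\begin{definition}[Magidor--Shelah~\cite{MS}; see also \cite{FH}]\label{def_Delta}
For regular $\lambda>\kappa$, the principle $\boldsymbol{\Delta_{\kappa,\lambda}}$ asserts the following. For every stationary $S\subseteq\lambda$ consisting of ordinals of cofinality $<\kappa$, and every algebra on $\lambda$ with fewer than $\kappa$ finitary operations, there is a subalgebra $I$ such that the order type of $I$ is a regular cardinal below $\kappa$ and $S\cap I$ is stationary in $\sup I$. The principle $\boldsymbol{\Delta_\kappa}$ asserts $\Delta_{\kappa,\lambda}$ for all regular $\lambda>\kappa$.
\end{definition}

The two hypotheses of Theorem \ref{thm_Main} are used only through a common consequence.

\begin{lemma}\label{lem_Reflect}
Suppose $\kappa$ is singular and $\PT_\kappa$ or $\Delta_\kappa$ holds. Let $\lambda>\kappa$ be regular, $S\subseteq\lambda$ stationary, and $\aleph_0\le\theta<\kappa$. For $\alpha\in S$ let $A_\alpha\subseteq\alpha$ have size $\le\theta$. Then there are a regular $\tau\in(\theta,\kappa)$ and a continuous chain $\langle I_\xi:\xi<\tau\rangle$ of subsets of $\lambda$ of size $<\tau$, with union $I$, such that for stationarily many $\xi<\tau$,
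\[
\exists\alpha\in S\cap I\quad A_\alpha\subseteq I_\xi\subseteq\alpha .
\]
\end{lemma}

\begin{proof}
First assume $\Delta_\kappa$. If stationarily many members of $S$ have cofinality $<\kappa$, apply $\Delta_{\kappa,\lambda}$ to them, using $\theta$ operations that enumerate each $A_\alpha$ and constants for the ordinals $\le\theta$. Let $I_\xi$ consist of the first $\xi$ elements of the resulting subalgebra. Otherwise, by Fodor's Lemma we may assume that all $A_\alpha$ are contained in a fixed $\beta<\lambda$. Put $g(\gamma)=\min(S\setminus\gamma)$, and apply the previous case to the sets $A_{g(\gamma)}$, for $\gamma>\beta$ of cofinality $\omega$, with $g$ as an extra operation.

Now assume $\PT_\kappa$. Call $T\subseteq S$ \emph{free} if there is an at most $\theta$-to-one map $\alpha\mapsto s_\alpha\in[A_\alpha]^{<\omega}$ on $T$. This just says that the sets $[A_\alpha]^{<\omega}\times\theta$, for $\alpha\in T$, have a transversal. By Fodor's Lemma $S$ is not free. Let $T\subseteq S$ be non-free of least size $\tau$. Then $\theta<\tau<\kappa$, and $\tau$ is regular by Fact \ref{fact_SC}(2). Write $T\cup\bigcup_{\alpha\in T}A_\alpha$ as the union of a continuous chain $\langle I_\xi:\xi<\tau\rangle$ of sets of size $<\tau$, such that $A_\alpha\subseteq I_\xi$ whenever $\alpha\in T\cap I_\xi$.

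We claim that for stationarily many $\xi$ there is an $\alpha_\xi\in T\setminus I_\xi$ with $A_{\alpha_\xi}\subseteq I_\xi$. If not, then after thinning the chain this never happens. Choose witnesses to the freeness of $T\cap I_0$ and of each $T\cap(I_{\xi+1}\setminus I_\xi)$. For $\alpha$ in the latter set, add to $s_\alpha$ an element of $A_\alpha\setminus I_\xi$. The enlarged set determines $\xi$, and it determines $s_\alpha$ up to finitely many possibilities. So $T$ is free, a contradiction.

By Fodor's Lemma, $\min\big((I_\xi\cup\{\lambda\})\setminus\alpha_\xi\big)$ has a constant value $\beta$ on a stationary set. The chain $\langle I_\xi\cap\beta:\xi<\tau\rangle$ is as required.
\end{proof}

\section{Elementary submodels and flat modules}\label{sec_Models}

In this section fix a ring $R$, and let $\theta=|R|+\aleph_0$. We cut a projective resolution into countably generated pieces, using elementary submodels that need not contain all elements of $R$. The device of covering a structure by small models whose initial unions are finite unions of models goes back to Davies~\cite{Dav}. Milovich~\cite{Mil} used it to characterize projective Boolean algebras.

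\subsection{Pieces of a resolution}

A \textbf{based complex} is a chain complex $F=(F_n)_{n\ge0}$ with fixed decompositions $F_n=\bigoplus_{b\in B_n}P_b$ into finitely generated projective modules. For a set $U$, let $F|U$ be the sum of the $P_b$ with $b\in U$. For a complex $C$ we write $H^n(C;Y)$ for $H^n(\Hom(C,Y))$.

A \textbf{frame} for $F$ is an expansion $\mathfrak A$ of some $(H_\chi,\in)$, with $\chi$ large and regular, by a wellordering and countably many constants. The constants must include $R$, $F$ and its decomposition, and the augmentation if $F$ is a resolution. Elementary substructures of $\mathfrak A$ are called \textbf{models}. Because of the wellordering, intersections of models are models, and every subset of $H_\chi$ has a hull. A model $N$ is \textbf{large} if $\theta\subseteq N$, in which case $R\subseteq N$.

A frame \textbf{refines} $\mathfrak A$ if it has $\mathfrak A$ as a constant. Its models then meet $H_\chi$ in models of $\mathfrak A$, and we will not distinguish a model from this trace.

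If a homomorphism between terms of based complexes belongs to a model $N$, then it maps each summand indexed in $N$ into finitely many summands indexed in $N$. So $F|U$ is a subcomplex whenever $U$ is a union of models. For such a $U$ (possibly empty) and a model $N$, define the \textbf{piece}
\[
F(N/U):=\frac{F|N}{F|(N\cap U)}.
\]
For the same reason, chain maps and homotopies that are named in the frame induce chain maps and homotopies between pieces.

We need the version of Eklof's Lemma for complexes.

\begin{lemma}\label{lem_Eklof}
Let $C$ be the union of a continuous chain of subcomplexes $C^\alpha$, with $C^0=0$ and degreewise split inclusions. If $H^n(C^{\alpha+1}/C^\alpha;Y)=0$ for all $\alpha$, then $H^n(C;Y)=0$.
\end{lemma}

\begin{proof}
Given a cocycle $\varphi:C_n\to Y$, we build increasing maps $\psi_\alpha:C^\alpha_{n-1}\to Y$ with $\psi_\alpha d=\varphi$ on $C^\alpha_n$. At limits take unions. At a successor step, extend $\psi_\alpha$ arbitrarily to a map $\psi$ on $C^{\alpha+1}_{n-1}$. Then $\varphi-\psi d$ is a cocycle of $C^{\alpha+1}/C^\alpha$, so it equals $\psi'd$ for some $\psi'$ vanishing on $C^\alpha_{n-1}$. Put $\psi_{\alpha+1}=\psi+\psi'$.
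\end{proof}

The point of the next lemma is that its bound does not depend on the ring.

\begin{lemma}\label{lem_Amplitude}
Let $F$ be a based resolution of a flat module, $N$ a countable model, and $U$ a union of $j<\omega$ models. Then $H^n(F(N/U);Y)=0$ for all $n\ge j+2$ and all $Y$.
\end{lemma}

\begin{proof}
Fix a right module $Q$. We first show that $H_n(Q\otimes F|N')=0$ for every model $N'$ and every $n\ge1$. Let $E$ be a sum of finitely many summands of $F_n$ indexed in $N'$. The module $F_{n-1}/dF_n$ is flat. So by Fact \ref{fact_Flat}(3) and the projectivity of $F_{n-1}$, there is an $s:F_{n-1}\to F_n$ with $dsd=d$ on $E$. Then $1-sd$ maps $E$ into $dF_{n+1}$, so there is a $t:E\to F_{n+1}$ with $dt+sd=1$ on $E$. By elementarity we can take $t\in N'$, so that $t$ maps into $F|N'$. Every cycle $z\in Q\otimes E$ is now the boundary of $tz$. Since $E$ was arbitrary, the homology vanishes.

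Next, if $U'$ is a union of $k\ge1$ models, then $H_n(Q\otimes F|U')=0$ for $n\ge k$. This follows by induction on $k$ from the degreewise split sequences
\begin{equation}\label{eq_MV}
0\to F|(U'\cap N')\to F|U'\oplus F|N'\to F|(U'\cup N')\to0,
\end{equation}
because $U'\cap N'$ is also a union of $k$ models.

Hence $C=F(N/U)$ satisfies $H_n(Q\otimes C)=0$ for all $n>j$ and all $Q$. So $(C_n)_{n\ge j}$ is a projective resolution of a flat module $Z$, which is countably presented since $N$ is countable. For $n\ge j+2$ we get $H^n(C;Y)=\Ext^{n-j}(Z,Y)=0$ by Fact \ref{fact_Flat}(2).
\end{proof}

\subsection{The classes $\G_m$}

Fix a class $\mathcal Y$ of modules; the main case is the class of all modules. A set $U$ has \textbf{width $\boldsymbol{\le j}$} if it is a finite union of models, all but at most $j$ of which are large. The class $\G_m$ consists of the flat modules for which Lemma \ref{lem_Amplitude} can be improved by $m$ degrees, without counting large models.

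\begin{definition}\label{def_Gm}
For $m<\omega$, a flat module belongs to $\boldsymbol{\G_m}$ if it has a based resolution $F$ and a frame such that
\[
H^n(F(N/U);Y)=0
\]
whenever $N$ is a countable model, $U$ has width $\le j$, $Y\in\mathcal Y$, and $n\ge\max(1,\,j+2-m)$. Let $\boldsymbol{\G_\infty}=\bigcap_m\G_m$.
\end{definition}

Any refinement of a witnessing frame is again a witnessing frame. Free modules belong to $\G_\infty$, by a resolution concentrated in degree $0$.

\begin{lemma}\label{lem_Gm}
Let $m<\omega$.
\begin{enumerate}
\item\label{item_Trans} $\G_m$ is closed under transfinite extensions.
\item\label{item_G0} $\G_0$ is the class of all flat modules.
\item\label{item_Sub} Let $X\in\G_m$, and let $W\subseteq W'$ be large models of a witnessing frame. Then $X\cap W$, $X/(X\cap W)$ and $(X\cap W')/(X\cap W)$ belong to $\G_m$.
\item\label{item_Decon} Every member of $\G_m$ is filtered by members of $\G_m$ of size $\le\theta$.
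\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item_Trans} Let $X$ have a filtration whose $i$-th quotient is in $\G_m$, as witnessed by $F^i$ and $\mathfrak A_i$. Then $X$ is flat. The Horseshoe Lemma, applied recursively, gives a based resolution $F$ of $X$ that is filtered by subcomplexes with quotients $F^i$. The summands coming from $F^i$ are indexed by pairs $(i,b)$. Take a frame naming all this data. A model containing $(i,b)$ contains $i$, and a model containing $i$ traces a model of $\mathfrak A_i$.

So $F(N/U)$ has a degreewise split filtration whose $i$-th quotient is $0$ if $i\notin N$, and is $F^i(N/U_i)$ if $i\in N$. Here $U_i$ is the union of those models making up $U$ that contain $i$. If $U$ has width $\le j$, so does $U_i$. Now apply Lemma \ref{lem_Eklof}.

\eqref{item_G0} By \eqref{item_Trans} and Fact \ref{fact_Flat}(1), it suffices to treat a flat module of size $\le\theta$. It has a free resolution with all indices in $\theta$. If $U$ includes a large model, then $F(N/U)=0$. Otherwise Lemma \ref{lem_Amplitude} applies.

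\eqref{item_Sub} By elementarity, $X\cap W$ is a pure submodule of $X$ and $F|W$ is a resolution of it; likewise for $W'$. So $(X\cap W')/(X\cap W)$ is flat, with based resolution $F(W'/W)$. In a refinement of the frame, the piece of this resolution given by $N$ and $U$ is
\[
F\big((N\cap W')/(U\cup W)\big),
\]
and adding $W$ to $U$ does not increase the width. For the other two modules, take $W'=H_\chi$, or omit the smaller model.

\eqref{item_Decon} If $|X|>\theta$, cover $X$ by a continuous chain of large models of size $<|X|$. Then use \eqref{item_Sub} and induction on $|X|$.
\end{proof}

The following lemma converts a factorization into membership.

\begin{lemma}\label{lem_Shift}
Let $X$ be a flat submodule of $M$ with $M/X\in\G_m$. If the inclusion $X\to M$ factors through a member of $\G_{m+1}$, then $X\in\G_{m+1}$. In particular, each $\G_m$ is closed under direct summands.
\end{lemma}

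\begin{proof}
Say the inclusion factors through $P\in\G_{m+1}$. Let $F^P$ and $F^{M/X}$ be witnessing resolutions, and let $F^X$ be any based resolution of $X$. The Horseshoe Lemma gives an exact sequence $0\to F^X\to F^M\to F^{M/X}\to0$ of based resolutions, in which the summands of $F^M$ are those of the outer terms. Its first map is homotopic to a composite $F^X\to F^P\to F^M$. Take a frame that names these maps and the homotopy, and that refines the two witnessing frames.

Let $N$ be countable, let $U$ have width $\le j$, let $Y\in\mathcal Y$, and let $n\ge\max(1,j+1-m)$. Consider the exact sequence
\[
H^n(F^M(N/U);Y)\to H^n(F^X(N/U);Y)\to H^{n+1}(F^{M/X}(N/U);Y).
\]
The last group is $0$ since $M/X\in\G_m$. The first map factors through $H^n(F^P(N/U);Y)=0$. So the middle group is $0$. For direct summands, take $M=X$.
\end{proof}

\begin{lemma}\label{lem_Infinity}
$\G_\infty\subseteq{}^\perp\mathcal Y$. In particular, if $\mathcal Y$ is the class of all modules, then $\G_\infty$ is the class of projective modules.
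\end{lemma}

\begin{proof}
Let $X\in\G_\infty$ and $Y\in\mathcal Y$. Fix a based resolution $F$ of $X$. Take a frame that refines the witnessing frames for all $m$, and names homotopy equivalences between $F$ and the witnessing resolutions. Then
\[
H^1(F(N/U);Y)=0
\]
for every countable model $N$ and every finite union $U$ of models.

We extend this to all models $N$, by induction on $|N|$, simultaneously for all $U$. An uncountable $N$ is the union of a continuous chain of smaller models $N_\alpha$. So $F(N/U)$ is filtered by $F(N_0/U)$ and the pieces $F(N_{\alpha+1}/(U\cup N_\alpha))$, and Lemma \ref{lem_Eklof} applies. Taking $N=H_\chi$ and $U=\emptyset$ gives $\Ext^1(X,Y)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Criterion}}

The implication (1) $\Rightarrow$ (2) is trivial, and (2) $\Rightarrow$ (3) is dimension shifting. Assume (3), let $\mathcal Y$ be the class of all modules, and fix $m$. Let $\mathcal D$ consist of $R$ and one $m$-th syzygy of each flat module of size $\le\theta$, up to isomorphism. Then $\mathcal D\subseteq\G_m$, by Lemma \ref{lem_Gm}\eqref{item_G0} and $m$ applications of Lemma \ref{lem_Shift}.

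If $Y\in\mathcal D^\perp$, then $\Ext^{m+1}(L,Y)=0$ for all flat $L$ of size $\le\theta$. By Facts \ref{fact_ET} and \ref{fact_Flat}(1), applied to an $m$-th cosyzygy of $Y$, this holds for all flat $L$. So (3) gives $K\in{}^\perp(\mathcal D^\perp)$. Thus $K$ is a summand of a $\mathcal D$-filtered module, and hence $K\in\G_m$. Since $m$ was arbitrary, $K$ is projective by Lemma \ref{lem_Infinity}. \qed

\section{Compactness for directed limits}\label{sec_Compact}

\subsection{Compactness of $\G_\infty$}

We keep the notation of Section \ref{sec_Models}. The passage from $\G_m$ to $\G_{m+1}$ follows the argument of \cite{MS} for abelian groups, with $\G_m$ in the role of ``torsion-free'' and $\G_{m+1}$ in the role of ``free''. Lemma \ref{lem_Shift} replaces the closure of free groups under subgroups.

\begin{theorem}\label{thm_Compact}
Let $\kappa>\theta$ be singular, and let $M$ be $\kappa$-locally in $\G_\infty$. If $|M|\le\kappa$, or if $\PT_\kappa$ or $\Delta_\kappa$ holds, then $M\in\G_\infty$.
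\end{theorem}

\begin{proof}
Every map from a finitely presented module to $M$ factors through a flat module. So $M$ is flat, i.e., $M\in\G_0$. We show that $M\in\G_m$ implies $M\in\G_{m+1}$.

Call a submodule $X\subseteq X'$ \emph{strong} if $X$ and $X'/X$ are in $\G_m$. This relation is transitive by Lemma \ref{lem_Gm}\eqref{item_Trans}. Let $\mathcal K$ be the class of modules in $\G_m$ whose strong submodules of size $<\kappa$ all belong to $\G_{m+1}$. Then $\mathcal K$ is closed under strong submodules. If our $M$ is in $\G_m$, then it is in $\mathcal K$ by Lemma \ref{lem_Shift}.

So it suffices to prove, by induction on $\lambda=|M|$, that every $M\in\mathcal K$ belongs to $\G_{m+1}$. Reflection will be used only for $\lambda>\kappa$. The case $\lambda<\kappa$ is trivial. Fix a frame $\mathfrak A$ witnessing $M\in\G_m$. By Lemma \ref{lem_Gm}\eqref{item_Sub} and the induction hypothesis,
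\begin{equation}\label{eq_Small}
M\cap W\in\G_{m+1}\quad\text{for every large model $W$ of size $<\lambda$.}
\end{equation}
If $\lambda$ is singular, then \eqref{eq_Small}, Lemma \ref{lem_Gm}\eqref{item_Decon} and Fact \ref{fact_SC}(1) show that $M$ is $\G_{m+1}$-filtered. Hence $M\in\G_{m+1}$.

Suppose $\lambda>\kappa$ is regular, and assume that the underlying set of $M$ is $\lambda$. For club many $\alpha$, the hull of $\alpha$ is large and meets $\lambda$ in $\alpha$; write $M_\alpha$ for the resulting submodule. For $\alpha<\beta$ in this club, $M_\beta/M_\alpha$ is strong in $M/M_\alpha\in\G_m$. If $M/M_\alpha\in\mathcal K$ for club many $\alpha$, then the corresponding modules $M_\beta/M_\alpha$ are in $\G_{m+1}$ by the induction hypothesis. Together with \eqref{eq_Small}, this gives $M\in\G_{m+1}$.

Suppose instead that for all $\alpha$ in a stationary set $S$, there is a strong submodule $Z_\alpha$ of $M/M_\alpha$ with
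\[
|Z_\alpha|<\kappa\quad\text{and}\quad Z_\alpha\notin\G_{m+1}.
\]
Shrinking $S$, we may assume that $|Z_\alpha|\le\theta'$ for a fixed cardinal $\theta'\in[\theta,\kappa)$. Choose a submodule $X_\alpha\subseteq M$ of size $\le\theta'$ that maps onto $Z_\alpha$, and let $A_\alpha=X_\alpha\cap M_\alpha$. Refine $\mathfrak A$ so as to name $\theta'$ and $\langle X_\alpha:\alpha\in S\rangle$. Shrinking $S$ again, we may assume that for each $\alpha\in S$, the hull of $\alpha\cup\theta'$ in this frame meets $\lambda$ in $\alpha$.

Apply Lemma \ref{lem_Reflect} to get $\tau\in(\theta',\kappa)$ and $\langle I_\xi:\xi<\tau\rangle$. Let $L_\xi$ be the intersection of $M$ with the hull of $I_\xi\cup\theta'$, and let $L=\bigcup_\xi L_\xi$. Then $L\in\G_{m+1}$ by \eqref{eq_Small}. Cover $L$ by a continuous $\tau$-chain of large models of size $<\tau$, in a frame witnessing this. Their traces on $L$ agree with the $L_\xi$ on a club. So by Lemma \ref{lem_Gm}\eqref{item_Sub}, $L/L_\xi\in\G_{m+1}$ for club many $\xi$.

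Choose such a $\xi$ for which there is an $\alpha\in S\cap I$ with $A_\alpha\subseteq I_\xi\subseteq\alpha$. Then $X_\alpha\subseteq L$ and $A_\alpha\subseteq L_\xi\subseteq M_\alpha$. So the inclusion of $Z_\alpha$ into $M/M_\alpha$ factors as
\[
Z_\alpha\cong X_\alpha/A_\alpha\longrightarrow L/L_\xi\longrightarrow M/M_\alpha .
\]
Since $Z_\alpha$ is strong, Lemma \ref{lem_Shift} gives $Z_\alpha\in\G_{m+1}$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Main}}

Part \eqref{item_MainProj} follows from Theorem \ref{thm_Compact} and Lemma \ref{lem_Infinity}, with $\mathcal Y$ the class of all modules. Note that for modules of size $\le\kappa$ it holds in ZFC.

For part \eqref{item_MainC} we pass to a ring over which the $\mathcal C$-filtered modules become flat. Let $\mathcal S\ni R$ be a set of representatives of the countably presented $\mathcal C$-filtered modules. Let $\Lambda$ be the subring of $\operatorname{End}_R(\bigoplus\mathcal S)^{\mathrm{op}}$ generated by the identity and the maps between members of $\mathcal S$. Then $|\Lambda|\le|R|^{\aleph_0}<\kappa$. The formula
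\[
h(M):=\bigoplus_{S\in\mathcal S}\Hom_R(S,M)
\]
defines an additive functor into $\Lambda$-modules that preserves $<\aleph_1$-directed limits. For $S\in\mathcal S$, the module $h(S)$ is finitely generated projective, and $\Hom_\Lambda(h(S),h(Y))=\Hom_R(S,Y)$. Form the classes $\G_m$ over $\Lambda$, using
\[
\mathcal Y=\{h(Y):Y\in\mathcal C^\perp\}.
\]

\begin{lemma}\label{lem_Hill}
If $P$ is $\mathcal C$-filtered, then $h(P)\in\G_\infty$.
\end{lemma}

\begin{proof}
Fix a $\mathcal C$-filtration of $P$ of length $\eta$. The proof of the Hill Lemma \cite[Theorem 7.10]{GT} provides a family of \emph{closed} subsets $a\subseteq\eta$, and submodules $P(a)$, such that:
\begin{itemize}
\item unions and intersections of closed sets are closed, and $a\mapsto P(a)$ takes them to sums and intersections, with $P(\emptyset)=0$ and $P(\eta)=P$;
\item each countable subset of $\eta$ is contained in a countable closed set;
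\item for closed $a\subseteq a'$, the quotient $P(a')/P(a)$ has a $\mathcal C$-filtration indexed by $a'\setminus a$.
\end{itemize}
Let $D$ be the set of countable closed sets. Then $h(P)$ is the directed limit of the finitely generated projective modules $h(P(a))$, $a\in D$. So it is flat, and it has the standard based resolution
\[
F_n=\bigoplus_{a_0\subseteq\dots\subseteq a_n\text{ in }D}h(P(a_0)).
\]

Fix $Y\in\mathcal C^\perp$ and a frame naming this data. For closed $a\subseteq a'$, the restriction map $\Hom(P(a'),Y)\to\Hom(P(a),Y)$ is onto. We claim that if $U$ is a finite union of countable models, then $U\cap\eta$ is closed and, naturally in $U$,
\begin{equation}\label{eq_Flasque}
H^n(F|U;h(Y))=
\begin{cases}
\Hom_R(P(U\cap\eta),Y)&\text{if }n=0,\\
0&\text{if }n>0.
\end{cases}
\end{equation}
For a single model $N$, the set $D\cap N$ is countable and directed, with union $N\cap\eta$. The left side of \eqref{eq_Flasque} is then $\varprojlim^n$ of the groups $\Hom(P(a),Y)$, $a\in D\cap N$. The transition maps are onto, so the higher limits vanish. The general case follows by induction on the number of models, using \eqref{eq_MV}, the first property of closed sets, and surjectivity of restriction.

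Now let $N$ be a countable model and $U$ any finite union of models. Apply \eqref{eq_Flasque} to $N$ and to $N\cap U$. Since restriction is onto, $H^n(F(N/U);h(Y))=0$ for all $n\ge1$.
\end{proof}

Let $M$ be a $<\kappa$-directed limit of summands of $\mathcal C$-filtered modules. By Lemmas \ref{lem_Hill} and \ref{lem_Shift}, $h(M)$ is a $<\kappa$-directed limit of members of $\G_\infty$. So $h(M)\in{}^\perp\mathcal Y$, by Theorem \ref{thm_Compact} and Lemma \ref{lem_Infinity}.

Consider an extension $0\to Y\to X\to M\to0$ with $Y\in\mathcal C^\perp$. Since $\Ext^1(S,Y)=0$ for $S\in\mathcal S$, its image under $h$ is exact, and therefore splits. The component of the splitting at $S=R$ splits the original sequence. Hence $M\in{}^\perp(\mathcal C^\perp)$, and Fact \ref{fact_ET} completes the proof of Theorem \ref{thm_Main}. \qed

\subsection{Filtration games}

In the terminology of \cite{Cox}, Theorem \ref{thm_Main} has the following consequence.

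\begin{corollary}
Let $\kappa$ and $R$ be as in Theorem \ref{thm_Main}. An $R$-module is projective if it is $<\mu$-closed potentially projective for every regular $\mu<\kappa$. For every regular $\mu>\kappa$, the Projective Filtration Game of length $\mu$ is determined on all $R$-modules.
\end{corollary}

\begin{proof}
Suppose $M$ is projective in a $<\mu$-closed extension, where $\mu>\theta$. By Kaplansky's theorem, each subset of $M$ of size $<\mu$ lies in a submodule of size $<\mu$ that is projective there. This submodule, and a dual basis for it, belong to the ground model. So the first statement follows from Theorem \ref{thm_Main}\eqref{item_MainProj}.

For the second, if $M$ is projective, then Player 2 wins by playing partial sums of a decomposition into countably generated modules. If not, some subset of size $<\kappa$ lies in no projective submodule, and Player 1 wins by opening with it.
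\end{proof}

\section{Global reflection without inaccessible cardinals}\label{sec_Forcing}

The forcing is modeled on the diagonal Prikry forcing with collapses of \cite{MS} (see also \cite{FH}), with supports as in Magidor~\cite{Mag76}. The idea of reflecting in an extension by the direct extension order also comes from \cite{MS}. Here each coordinate has to serve all larger cardinals at once. We arrange this by letting a Prikry point be a whole set of intervals that are spared from collapse.

\subsection{The forcing}

Start with a supercompact limit of supercompact cardinals. By Apter~\cite{Apt}, we may assume that every supercompact $\kappa$ remains supercompact after $<\kappa$-directed closed forcing. Let $\Omega$ be the least regular limit of supercompact cardinals, and let $\langle\kappa_i:i<\Omega\rangle$ enumerate the supercompact cardinals below it. Put
\[
\nu_i=\sup\big(\{\omega\}\cup\{\kappa_j:j<i\}\big),\qquad\mu_i=(2^{\nu_i})^+ .
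\]
For limit $\delta<\Omega$, the cardinal $\nu_\delta$ is singular; so $\mu_i<\kappa_i$ for all $i<\Omega$. By Solovay's theorem SCH holds above $\kappa_0$, so for limit $\delta<\Omega$,
\begin{equation}\label{eq_SCH}
\gamma^{\nu_\delta}=\gamma\quad\text{for every cardinal $\gamma$ with $\cf\gamma>\nu_\delta$.}
\end{equation}

An \textbf{$\boldsymbol i$-interval} is a pair $(\rho,\tau)$ with $\mu_i<\rho<\tau<\kappa_i$, where $\tau$ is regular and $\rho$ is the largest inaccessible cardinal $\le\tau$. A set of $i$-intervals is \textbf{unbounded} if its first coordinates are unbounded in $\kappa_i$. Let $X_i$ be the set of sequences
\[
x=\langle(\rho_\xi,\tau_\xi):\xi<\eta\rangle
\]
of $i$-intervals such that $0<\eta<\rho_0$, and $\tau_\xi<\rho_\zeta$ whenever $\xi<\zeta$.

Given $\gamma<\kappa_i$ and fewer than $\kappa_i$ unbounded sets, one can recursively choose an $x\in X_i$ with $\rho_0>\gamma$ that has an entry in each of them. So by strong compactness there is a $\kappa_i$-complete ultrafilter $\mathcal U_i$ on $X_i$ that contains
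\begin{itemize}
\item $\{x:\rho_0>\gamma\}$, for each $\gamma<\kappa_i$; and
\item $\{x:x\text{ has an entry in }Y\}$, for each unbounded $Y$.
\end{itemize}

For $x\in X_i$ as above, put $\rho_\eta=\kappa_i$, $\sigma_0=\mu_i$, and $\sigma_\xi=(\sup_{\zeta<\xi}\tau_\zeta)^+$ for $0<\xi\le\eta$. Let
\[
\CC_x=\prod_{\xi\le\eta}\Col(\sigma_\xi,\rho_\xi),
\]
with full support. This poset is $<\mu_i$-directed closed and has size $\kappa_i$. For $\xi<\eta$, it is the product of a poset of size $\rho_\xi$ and a $<\tau_\xi^+$-closed poset. Since $\eta<\rho_0$, every inaccessible cardinal in $(\mu_i,\kappa_i]$ lies in some $(\sigma_\xi,\rho_\xi]$, and so is collapsed by $\CC_x$.

Let $\mathbb Q_i$ be the set of functions $f$ such that $f(x)\in\CC_x$ for all $x\in\dom f$, and $\dom f$ is either a member of $\mathcal U_i$ or a singleton subset of $X_i$. In the latter case $f$ is \textbf{decided}. Put $g\le f$ if $\dom g\subseteq\dom f$ and $g(x)\le f(x)$ for all $x\in\dom g$.

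\begin{definition}
For an interval $J\subseteq\Omega$, let $\PP_J$ be the set of $p\in\prod_{i\in J}\mathbb Q_i$ with finitely many decided coordinates, ordered coordinatewise. Write $q\le^*p$ if $q\le p$ and they have the same decided coordinates. If $\bar x$ picks an $x_i\in\dom p(i)$ for each of finitely many undecided coordinates $i$, then $p[\bar x]$ is obtained from $p$ by restricting each such $p(i)$ to $\{x_i\}$.
\end{definition}

We use notation such as $\PP_{<i}$ and $p_{\ge i}$ for restrictions. Note that $|\PP_{<i}|<\mu_i$, and that $(\PP_J,\le^*)$ is $<\mu_{\min J}$-directed closed.

\begin{lemma}\label{lem_Fusion}
Let $E\subseteq\PP_J$ be $\le^*$-open, and let $p\in\PP_J$.
\begin{enumerate}
\item\label{item_Fusion} There is a $q\le^*p$ such that for all $i\in J$ and $s\in\PP_{J\cap i}$: if $s\cat t\in E$ for some $t\le^*q_{\ge i}$, then $s\cat q_{\ge i}\in E$.
\item\label{item_Prikry} Suppose $E$ is also dense, and has the following property: if $r(i)$ is undecided and $r[x]\in E$ for all $x\in\dom r(i)$, then shrinking $\dom r(i)$ to a suitable member of $\mathcal U_i$ puts $r$ into $E$. Then $p$ has a $\le^*$-extension in $E$.
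\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{item_Fusion} Go through the pairs $(i,s)$ in order of $i$. At each step, if possible, extend the current condition in $\le^*$, on coordinates $\ge i$ only, so that $s$ followed by its part $\ge i$ is in $E$. Coordinate $j$ changes fewer than $\mu_j$ times, so lower bounds exist at limit steps.

\eqref{item_Prikry} Take $q$ as in \eqref{item_Fusion}. Let $i$ be undecided in $q$, and let $s\in\PP_{J\cap i}$ satisfy $s\cat q_{\ge i}\notin E$. Let $B_s$ be the set of $x\in\dom q(i)$ such that $s\cat\{(x,c)\}\cat q_{>i}\in E$ for some $c\le q(i)(x)$. Then $B_s\notin\mathcal U_i$. Otherwise, choosing such a $c$ for each $x\in B_s$ and using the assumption on $E$ would give a $t\le^*q_{\ge i}$ with $s\cat t\in E$. Remove all the sets $B_s$ to obtain $q'\le^*q$.

Choose $r\le q'$ in $E$ with as few decided coordinates as possible. Suppose $r\not\le^*q'$. Let $i$ be the last coordinate decided in $r$ but not in $q'$, and let $s=r_{<i}$. By \eqref{item_Fusion}, $r_{\le i}\cat q_{>i}\in E$. So $s\cat q_{\ge i}\in E$, since otherwise the element of $\dom r(i)$ would have been removed. Then $s\cat q'_{\ge i}\in E$, contradicting the choice of $r$.
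\end{proof}

\begin{corollary}\label{cor_Prikry}\
\begin{enumerate}
\item\label{item_Capture} Let $\dot\alpha$ be a $\PP_J$-name for an ordinal. The set of $q$ such that every generic filter containing $q$ contains some $q[\bar x]$ deciding $\dot\alpha$ is $\le^*$-dense and $\le^*$-open.
\item\label{item_Decide} If $\dot\alpha$ has fewer than $\kappa_{\min J}$ possible values, then $\le^*$-densely many conditions decide it.
\item\label{item_NoSubsets} $\PP_J$ adds no bounded subsets of $\mu_{\min J}$, even over an extension by a poset of size $<\mu_{\min J}$.
\item\label{item_Cover} Let $\delta\le\Omega$ be a limit ordinal, and $\chi=\min(\nu_\delta^+,\Omega)$. Every set of ordinals of size $<\nu_\delta$ added by $\PP_{<\delta}$ is covered by a ground model set of size $<\chi$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sets in \eqref{item_Capture} and \eqref{item_Decide} satisfy the hypotheses of Lemma \ref{lem_Fusion}\eqref{item_Prikry}. For \eqref{item_Capture} no shrinking is needed, since every generic filter containing $r$ contains some $r[x]$. For \eqref{item_Decide}, use the completeness of $\mathcal U_i$. Part \eqref{item_NoSubsets} follows from \eqref{item_Decide} and the closure of $\le^*$, because names for the small poset are coded by bounded subsets of $\mu_{\min J}$.

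For \eqref{item_Cover}, choose $i<\delta$ such that the set has size $<\mu_i$. Since $|\PP_{<i}|<\mu_i$, it is covered by a set of size $<\mu_i$ added by $\PP_{[i,\delta)}$. For each $\PP_{[i,\delta)}$-name for an ordinal, Lemma \ref{lem_Fusion}\eqref{item_Prikry} applies to the conditions that force it into some ground model set of size $<\chi$. Now use the closure of $\le^*$.
\end{proof}

Let $G$ be generic for $\PP_{<\Omega}$. By parts \eqref{item_NoSubsets} and \eqref{item_Cover}, $\Omega$ remains inaccessible in $V[G]$, and $\nu_\delta$ remains a singular strong limit cardinal for each limit $\delta<\Omega$. Every inaccessible cardinal of $V$ below $\Omega$ lies in some $(\mu_i,\kappa_i]$. So $\Omega$ is the least inaccessible cardinal of $V[G]$.

\subsection{Reflection in the extension}

\begin{theorem}\label{thm_Local}
Let $\delta<\Omega$ be a limit ordinal and $\nu=\nu_\delta$. In $V[G]$, the principle $\Delta_{\nu,\lambda}$ holds for every regular $\lambda\in(\nu,\nu_{\delta+\omega})$.
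\end{theorem}

\begin{proof}
Choose $n$ with $\lambda<\nu_{\delta+n}$. By Corollary \ref{cor_Prikry}\eqref{item_NoSubsets} we may discard all coordinates $\ge\delta+n$; write $\PP=\PP_{<\delta+n}$. Consider a $p\in\PP$ that is decided at all coordinates $\ge\delta$ and forces that $\lambda$ is regular. Below $p$ the part $\ge\delta$ is $<\mu_\delta$-closed. So by Easton's Lemma and Corollary \ref{cor_Prikry}\eqref{item_Cover}, every ordinal of cofinality $<\nu$ in the extension has cofinality $<\nu$ in $V$. We may therefore assume that, for some $\sigma,\theta<\nu$, the condition $p$ forces:
\begin{itemize}
\item $\dot S\subseteq\lambda$ is a stationary set of limit ordinals of $V$-cofinality $\sigma$;
\item $\dot A$ is an algebra on $\lambda$ with $\theta$ operations.
\end{itemize}
We may also assume that $p$ decides whether $\lambda$ is a successor cardinal, and if so decides its predecessor $\lambda^-$. In that case we add to $\dot A$ a binary operation that gives an injection $\beta\to\lambda^-$ for each $\beta<\lambda$. It suffices to find an $r\le p$ forcing that $\dot A$ has a subalgebra as in Definition \ref{def_Delta}.

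\medskip
\noindent\textbf{Step 1: passing to the direct extension order.}
Let $\TT$ be the set of conditions below $p$, ordered by $\le^*$. Then $\TT$ preserves the regularity of $\lambda$. Indeed, its part $\ge\delta$ is the same as that of $\PP$, and its part $<\delta$ has size at most $2^\nu=\nu^+$. This settles the case $\lambda>\nu^+$. If $\lambda=\nu^+$ were singularized, its cofinality would drop below $\mu_i$ for some $i<\delta$. This is impossible, since $\TT_{\ge i}$ is $<\mu_i$-closed and $|\TT_{<i}|<\mu_i$.

For a $\TT$-generic $H$, let
\[
S^H=\{\alpha<\lambda:\exists t\in H\ \ t\Vdash_{\PP}\alpha\in\dot S\}.
\]
We claim that some condition of $\TT$ forces $S^H$ to be stationary. Suppose not, and let $\dot C$ be a $\TT$-name for a club disjoint from $S^H$. For $\beta<\lambda$, let $E_\beta$ be the set of conditions of $\TT$ that decide $\min(\dot C\setminus\beta)$ in the sense of $\TT$. Let $D_\beta$ be the set of $q\le p$ that satisfy Lemma \ref{lem_Fusion}\eqref{item_Fusion} for $E_\beta$; it is dense below $p$. For $q\in D_\beta$, let $g(\beta,q)$ be the supremum of the values decided by members of $E_\beta$ of the form $s\cat q_{\ge i}$ with $i<\delta$. There are at most $\nu$ of these, so $g(\beta,q)<\lambda$.

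Since $\dot S$ is forced to be stationary, there are $r\le p$ and $\alpha$ such that $r$ forces in $\PP$ both that $\alpha\in\dot S$, and that for each $\beta<\alpha$ the generic filter contains a $q\in D_\beta$ with $g(\beta,q)<\alpha$.

Let $r'\le^*r$ and $\beta<\alpha$. Choose $r''\le r'$ and $q\in D_\beta$ with $r''\le q$ and $g(\beta,q)<\alpha$. Choose $i<\delta$ such that $r''$ has no decided coordinates in $[i,\delta)$. Then $r'_{<i}\cat r''_{\ge i}\le^*r'$ and $r''_{\ge i}\le^*q_{\ge i}$. Take $t\le^*r'_{<i}\cat r''_{\ge i}$ in $E_\beta$. Since $q\in D_\beta$, we have $t_{<i}\cat q_{\ge i}\in E_\beta$. So the value decided by $t$ is at most $g(\beta,q)<\alpha$. Hence $r$ forces in $\TT$ that $\dot C$ is unbounded in $\alpha$, and so that $\alpha\in\dot C\cap S^H$. This contradiction proves the claim.

\medskip
\noindent\textbf{Step 2: choosing the condition.}
Fix a $\TT$-generic $H$ with $S^H$ stationary. All members of $H$ have the same decided coordinates. Choose $i<\delta$ such that none of these lies in $[i,\delta)$, and $\mu_i>\sigma,\theta$. If $\lambda^-$ exists and $\cf^V(\lambda^-)<\nu$, require also that $\mu_i>\cf^V(\lambda^-)$. Since $|\PP_{\le i}|<\lambda$, there is an $s\in H_{\le i}$ such that
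\[
S^*=\{\alpha<\lambda:\exists t\in H_{>i}\ \ s\cat t\Vdash_{\PP}\alpha\in\dot S\}
\]
is stationary. This set belongs to $W=V[H_{>i}]$, which is a $<\mu_{i+1}$-directed closed extension of $V$. In particular, $\kappa_i$ is supercompact in $W$.

In $W$ there are no inaccessible cardinals in $(\kappa_i,\lambda]$. A decided coordinate $j$ collapses those in $(\mu_j,\kappa_j]$, as noted above. At an undecided coordinate $j$, let $\xi\mapsto\gamma$ if for some $t\in H$, the first component of $t(j)(x)$ maps $\xi$ to $\gamma$ for $\mathcal U_j$-almost all $x$. This partial function maps $\mu_j$ onto $\kappa_j$. To see this by density, note that for any condition the domain of that component has a fixed bound below $\mu_j$ for almost all $x$, while $\rho_0>\gamma$ for almost all $x$.

Fix sufficiently large $\chi'<\chi$. By Magidor's characterization of supercompactness \cite{Mag71}, in $W$ there are elementary embeddings
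\[
e:V_{\bar\chi}\to V_\chi^W,\qquad\bar\chi<\kappa_i,\qquad e(\operatorname{crit}e)=\kappa_i,
\]
whose range contains $V_{\chi'}^V$, $\PP$, $p$, $\lambda$, $\dot S$, $\dot A$, $\sigma$, $\theta$, $i$, $s$ and $H_{>i}$. Their critical points are unbounded in $\kappa_i$. For each such $e$, the pair $(\operatorname{crit}e,\,e^{-1}(\lambda))$ is an $i$-interval, by the previous paragraph. The set of these pairs is unbounded, and it belongs to $V$ by closure. So some $x\in\dom s(i)$ has an entry $(\rho,\tau)$ that arises from such an $e$. Fix $x$ and $e$.

Let $N=\operatorname{ran}(e)\cap V_{\chi'}^V$. Then $N\prec V^V_{\chi'}$, $\rho\subseteq N$, and $N\cap\lambda$ has order type $\tau$. The sets $N$ and $N\cap H_{>i}$ have size $<\kappa_i$, so they belong to $V$. The second is $\le^*$-directed by elementarity; let $t$ be a $\le^*$-lower bound for it. Put
\[
r=s[x]\cat t.
\]
From now on let $G$ be any $\PP$-generic filter over $V$ containing $r$, and let
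\[
I=\{\dot\alpha^G:\dot\alpha\in N\text{ is a $\PP$-name for an ordinal}<\lambda\}.
\]
Then $I\supseteq N\cap\lambda$, and $I$ is a subalgebra of $\dot A^G$ because $\theta\subseteq N$.

Below $r$, the poset $\PP$ is the product of a poset of size $\rho$ and a poset that adds no subsets of $\tau$. This follows from the factorization of $\CC_x$ and Corollary \ref{cor_Prikry}\eqref{item_NoSubsets}. So $\tau$ remains regular, and $e^{-1}(S^*)$ remains stationary in $\tau$. Its members have cofinality $\sigma<\rho$, so $e$ is continuous at them. Hence $S^*\cap N$ is stationary in $\sup(N\cap\lambda)$. For $\alpha\in S^*\cap N$, a witness to $\alpha\in S^*$ can be found in $N\cap H_{>i}$. Thus
\[
S^*\cap N\subseteq\dot S^G\cap I.
\]
It remains to show that $\sup I=\sup(N\cap\lambda)$ and that $I$ has order type $\tau$.

\medskip
\noindent\textbf{Step 3: reducing names.}
Let $\dot\alpha\in N$ be a name for an ordinal $<\lambda$, and let $j\in N\cap[i,\delta)$. For $u\in\PP_{\le j}$, define a $\PP_{>j}$-name $\dot\alpha_u$ as follows. Its value is the $\gamma$ such that $u\cat t'\Vdash\dot\alpha=\gamma$ for some $t'$ in the generic filter, or $\lambda$ if there is no such $\gamma$. As $u$ ranges over $G_{\le j}$, these names take exactly one value below $\lambda$, namely $\dot\alpha^G$.

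Take $j=i$. By closure, $\le^*$-densely many $q\in\PP_{>i}$ satisfy Corollary \ref{cor_Prikry}\eqref{item_Capture} for all the names $\dot\alpha_u$ at once. By genericity and elementarity there is such a $q$ in $N\cap H_{>i}$, and hence in $G_{>i}$. Let $f(u,\bar x)$ be the value of $\dot\alpha_u$ decided by $q[\bar x]$, whenever this exists and is below $\lambda$. The undecided coordinates of $q$ lie below $\delta$. Therefore:
\begin{itemize}
\item[(A)] $\dot\alpha^G$ is a value of a partial function $f\in N$ from a fixed set of size $\nu$ into the possible values of $\dot\alpha$, and $\dot\alpha^G$ is determined by $f$ and $G$.
\end{itemize}
Indeed, $\dot\alpha^G=f(u,\bar x)$ for every $(u,\bar x)\in\dom f$ such that $u\in G_{\le i}$ and $\bar x$ consists of points chosen by $G$, and there is such a pair. Since $\sup\operatorname{ran}f\in N\cap\lambda$, it follows that $\sup I=\sup(N\cap\lambda)$.

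If $\dot\alpha$ names an ordinal below $\kappa_j$, we can instead decide all the names $\dot\alpha_u$, $u\in\PP_{\le j}$, by Corollary \ref{cor_Prikry}\eqref{item_Decide}. The same argument then gives:
\begin{itemize}
\item[(B)] $\dot\alpha^G$ is determined by $G$ and a partial function $f\in N$ from $\PP_{\le j}$ to $\kappa_j$.
\end{itemize}

\medskip
\noindent\textbf{Step 4: the order type.}
If $Z\in N$ has size $<\lambda$ in $V$, then $|Z\cap N|<\tau$. So by (A) and \eqref{eq_SCH}, $|I\cap\gamma|<\tau$ for every $V$-cardinal $\gamma\in N\cap\lambda$ with $\cf^V(\gamma)>\nu$. By (B), $|I\cap\kappa_j|<\tau$ for every $j\in N\cap[i,\delta)$.

If $\lambda$ is a limit cardinal in $V[G]$, these bounds show that all proper initial segments of $I$ have size $<\tau$. Otherwise, because of the extra operation of $\dot A$, it is enough to show that $|I\cap\lambda^-|<\tau$. We have done so if $\cf^V(\lambda^-)>\nu$. If $\cf^V(\lambda^-)<\nu$, then this cofinality is below $\mu_i\subseteq N$. So $N$ contains all terms of a cofinal sequence in $\lambda^-$ of length $<\mu_i$. The terms can be taken to be successor cardinals of $V$ above $\nu$ if $\lambda^->\nu$, and cardinals $\kappa_j$ with $j\ge i$ if $\lambda^-=\nu$. Since $\tau>\mu_i$ is regular, again $|I\cap\lambda^-|<\tau$.

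So $I$ has a cofinal subset of order type $\tau$, and its proper initial segments have size $<\tau$. Its order type is therefore $\tau<\nu$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_Global}}

Let $G$ be generic for $\PP_{<\Omega}$. Then $V[G]_\Omega$ is a model of ZFC with no inaccessible cardinals. Work in this model, and fix a limit ordinal $\delta$. We prove $\Delta_{\nu_\delta,\lambda}$ by induction on the regular cardinal $\lambda>\nu_\delta$.

There is a limit ordinal $\varepsilon\ge\delta$ with $\nu_\varepsilon<\lambda<\nu_{\varepsilon+\omega}$. If $\varepsilon=\delta$, use Theorem \ref{thm_Local}. Otherwise, given $S$ and an algebra, add constants for the ordinals $\le\nu_\delta$ and apply $\Delta_{\nu_\varepsilon,\lambda}$. This gives a subalgebra $I$ of regular order type $\tau\in(\nu_\delta,\lambda)$, with $S\cap I$ stationary in $\sup I$.

Let $\pi:\tau\to I$ be the increasing enumeration. The set of limit $\xi<\tau$ such that $\pi$ is continuous at $\xi$ and $\pi(\xi)\in S$ is stationary, and consists of ordinals of cofinality $<\nu_\delta$. Apply $\Delta_{\nu_\delta,\tau}$ to this set and to the algebra pulled back along $\pi$. The image under $\pi$ of the resulting subalgebra is as required.

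So $\Delta_{\nu_\delta}$ holds for every limit $\delta$. The remaining assertions follow from Theorem \ref{thm_Main}, by choosing $\nu_\delta>|R|$. \qed

\section{Concluding remarks}\label{sec_Conclusion}

The intervals spared by the forcing of Section \ref{sec_Forcing} may contain fixed points of the aleph function. So the construction does not combine Corollary \ref{cor_FixedPoint} with Theorem \ref{thm_Global}.

\begin{question}
Is it consistent that every fixed point of the aleph function is projectively compact?
\end{question}

In Theorem \ref{thm_Main}\eqref{item_MainC} the ring can be uncountable, but the members of $\mathcal C$ must be countably presented. This was used in Lemma \ref{lem_Hill}, to ensure that countable models trace closed sets.

\begin{question}
In the model of Theorem \ref{thm_Global}, is the left half of every cotorsion pair generated by a set closed under $<\kappa$-directed limits for some $\kappa$?
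\end{question}

Finally, we do not know whether the hypothesis of Theorem \ref{thm_Main} is necessary.

\begin{question}
If $\kappa$ is singular and projectively compact, must $\PT_\kappa$ hold?
\end{question}

\end{document}
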